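# The capacity of noisy causal adversarial channels, with a correction to the deterministic case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Jaggi, Langberg and Sarwate stated a capacity formula for state-deterministic channels with a causal jammer, a single linear state cost and a cost-free noiseless state. We prove lower and upper bounds for every finite channel with an arbitrary convex state constraint. The bounds match when the distinct rows of the channel are linearly independent and a regularity condition holds. That condition is automatic for binary inputs. This determines the capacity of noisy channels whose outputs are hidden from the jammer, and the capacity can strictly exceed the best earlier achievable rate. We also show that regularity cannot be dropped: the earlier formula is false for an explicit channel satisfying all of its hypotheses.

## 1. Model and previous results

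Logarithms are base 2, and distances between distributions are in $\ell_1$. Let $W(y|x,s)$ be a channel with finite alphabets $\mathcal X,\mathcal S,\mathcal Y$.

The encoder may use private randomness. Every codeword must have its type in a closed convex set $\Gamma\subseteq\Delta(\mathcal X)$ with nonempty interior.

A state sequence is *admissible* if its type $\sigma$ satisfies $g(\sigma)\le\Lambda$, where $g$ is convex and continuous. Taking $g$ to be a maximum of affine functions gives several simultaneous cost constraints. The jammer knows the code, chooses $S_t$ from $X_1,\dots,X_t$ and private randomness, and must produce an admissible sequence. **The jammer does not see the outputs.**

For $\Lambda>g_{\min}:=\min g$, let $C(\Lambda)$ be the capacity under vanishing average error. Put $C(\Lambda+)=\lim_{\Lambda'\downarrow\Lambda}C(\Lambda')$. By monotonicity, $C(\Lambda+)=C(\Lambda)$ for all but countably many $\Lambda$.

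### Profiles and plans

A *profile* is a tuple $P=(P_1,\dots,P_K)$ of input laws whose average lies in $\Gamma$. It describes $K$ consecutive chunks of equal length.

A *symmetrizer* is a kernel $U(s|x,x')$ such that $\sum_sU(s|x,x')W(y|x,s)$ is symmetric in $x,x'$. For a law $Q$ on $\mathcal X^2$, write $QU$ for the induced law of $S$. Call $Q$ *completely positive* (CP) if it is a mixture of laws $p\otimes p$.

A *plan* consists of $j\in\{0,\dots,K\}$ and laws $\pi_1,\dots,\pi_j$ of $(X,S)$, where $\pi_k$ has $X$-marginal $P_k$. The jammer "babbles" using these laws in the first $j$ chunks and "pushes" using symmetrizers afterwards. Consider the requirement that there be symmetrizers $U_k$ with

$$g\Big(\frac1K\sum_{k\le j}(\pi_k)_S+\frac1K\sum_{k>j}Q_kU_k\Big)\le\Lambda.\tag{1}$$

The plan is *affordable* if this holds for $Q_k=P_k\otimes P_k$. It is *robust* if it holds for every choice of CP laws $Q_k$ with marginals $P_k$; the $U_k$ may depend on that choice.

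Let $B_0(P,\Lambda)$ be the minimum of $\frac1K\sum_{k\le j}I_{\pi_k}(X;Y)$ over affordable plans. Let $J(P,\Lambda)$ be the same minimum restricted to $j=K$.

### What was known

To my knowledge, the most general previous statement is that of Zhang, Jaggi, Langberg and Sarwate [1]. It asserts that the capacity equals

$$C^0(\Lambda)=\limsup_{K\to\infty}\ \sup_P\ \min\{J(P,\Lambda),B_0(P,\Lambda)\}\tag{2}$$

if $W$ is deterministic, $g$ is linear, and some zero-cost state transmits the input without error. In (1), chunks are weighted by their length, as in the definition of $\delta$-feasibility in [1]. The authors remark that $C^0$ is also achievable for noisy $W$, but that their converse needs determinism.

For binary inputs without noise, the capacity is $(1-2p)^+$ against a fraction $p$ of erasures. Against a fraction $p<1/4$ of flips it is

$$C_{\rm flip}(p)=\min_{0\le\bar p\le p}\alpha\,\big(1-h(\bar p/\alpha)\big),\qquad \alpha=1-4(p-\bar p),$$

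where $h$ is binary entropy. These results are due to [2, 3, 4], and [5] treats errors and erasures over larger alphabets.

Suresh, Ruzomberka and Love [6] add random noise but let the jammer see past outputs. With random erasure probability $q$, they obtain capacity $(1-2p)^+(1-q)$. For a survey of the area, see [7].

## 2. New results

For a law $\pi$ of $(X,S)$, with $Y\sim W(\cdot|X,S)$, define

$$\iota_-(\pi)=\min\{I(X';X,S):\ X'-(X,S)-Y,\ \ (X,X',Y)\overset d=(X',X,Y)\},$$

$$\iota_+(\pi)=\inf\{I(X;Z):\ Z\text{ finite},\ \ Z-(X,S)-Y,\ \ X-Z-Y\}.$$

Dashes denote Markov chains. The choices $X'=X$ and $Z=X$ are always allowed.

Let $B_-(P,\Lambda)$ be the minimum of $\frac1K\sum_{k\le j}\iota_-(\pi_k)$ over affordable plans. Let $B_+(P,\Lambda)$ be the infimum of $\frac1K\sum_{k\le j}\iota_+(\pi_k)$ over robust plans. Taking suprema over profiles of length $K$, put

$$\underline C_K=\sup_P\min\{J,B_-\},\qquad \overline C_K=\sup_P\min\{J,B_+\}.$$

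**Theorem 1 (all finite channels).** For every $K\ge1$ and $\Lambda\ge g_{\min}$,

$$\underline C_K(\Lambda)-\frac{\log|\mathcal X|}K\ \le\ C(\Lambda+)\ \le\ \overline C_K(\Lambda).$$

The lower bound holds for maximal error, even if the jammer knows the message. Moreover $B_-\ge B_0$, so $\limsup_K\underline C_K\ge C^0$.

Call $W$ *row-independent* if its distinct rows $W(\cdot|x,s)$ are linearly independent. Equivalently, $W(y|x,s)=N(y|f(x,s))$ for a function $f$ and a channel $N$ with linearly independent rows. This includes every deterministic channel, whether or not it is followed by such noise.

Call $(W,g)$ *regular* if every affordable plan is robust.

**Theorem 2 (capacity).** Suppose $W$ is row-independent and $(W,g)$ is regular. Define

$$F_K(\Lambda)=\sup_P\min\Big\{J(P,\Lambda),\ \min_{\text{affordable plans}}\frac1K\sum_{k\le j}I_{\pi_k}\big(X;f(X,S)\big)\Big\}.$$

Then

$$0\le F_K(\Lambda)-C(\Lambda+)\le\frac{\log|\mathcal X|}K.$$

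Hence $C(\Lambda)=\lim_KF_K(\Lambda)$ for all but countably many $\Lambda>g_{\min}$. If $g$ is linear, there is at most one exception.

Each of the following conditions implies regularity.

- **(a)** $|\mathcal X|=2$, with arbitrary $W$ and $g$.
- **(b)** $g$ is linear and $p\mapsto\min_U g((p\otimes p)U)$ is concave, where $U$ ranges over symmetrizers.
- **(c)** $W$ is row-independent, $f$ applies an additive error or an erasure to $x\in\mathbb Z_r$, and $g$ is a nondecreasing function of the fractions of errors and erasures.

Thus the noise $N$ enters only through $J$. Unlike in (2), the babbling phase is charged for information *before* the noise.

**Corollary 3.** Let the input be binary and let $0<p\le1$.

1. Against a fraction $p$ of causal erasures, followed by random erasures with probability $q<1$,
$$C=\min\{(1-2p)^+,\ (1-p)(1-q)\}.$$
2. Against a fraction $p<1/4$ of causal flips, followed by random flips with probability $q<1/2$,
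$$C=\min\{C_{\rm flip}(p),\ 1-h(p+q-2pq)\}.$$

In the first case, (2) gives only $(1-2p)^+(1-q)$. For $p=1/4$ and $q=1/3$, that rate is $1/3$, while the capacity is $1/2$.

Regularity is not assumed in [1]. The next theorem shows that some such hypothesis is necessary.

**Theorem 4 (counterexample).** There is a channel satisfying all the hypotheses of [1] such that, for every $\Lambda\in[0.6,0.605]$,

$$C^0(\Lambda)\le73<75\le C(\Lambda).$$

**Credit for techniques.** Fresh encoder randomness in each chunk comes from [4, 5]. Pairwise decoding tests and the associated type counting follow Csiszár–Körner [8] and Csiszár–Narayan [9]. The converse builds on the babble-and-push attack of [2] and on its combination in [1] with the generalized Plotkin bound [10].

## 3. Comparing the information quantities

**Lemma 5.** Always $I(X;Y)\le\iota_-\le\iota_+$. If $W$ is row-independent, then $\iota_-=\iota_+=I(X;f(X,S))$.

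*Proof.* For $X'$ allowed in $\iota_-$, data processing and symmetry give $I(X';X,S)\ge I(X';Y)=I(X;Y)$.

For $Z$ allowed in $\iota_+$, draw $X'$ from the law of $X$ given $Z$, independently of everything else given $Z$. Then $X'-(X,S)-Y$. The law of $(X,X',Y)$ is $\sum_z\Pr(z)\Pr(x|z)\Pr(x'|z)\Pr(y|z)$, which is symmetric in $x,x'$. Also $I(X';X,S)\le I(X';Z)=I(X;Z)$. Hence $\iota_-\le\iota_+$.

Now let $W$ be row-independent. Then $Z=f(X,S)$ is allowed in $\iota_+$. For any $X'$ allowed in $\iota_-$,

$$\sum_z\big[\Pr(x,x',z)-\Pr(x',x,z)\big]N(\cdot|z)=0.$$

By linear independence, $(X,X',Z)$ is symmetric in its first two coordinates. So $I(X';X,S)\ge I(X';Z)=I(X;Z)$. ∎

In particular, $B_-\ge B_0$.

## 4. The lower bound in Theorem 1

Fix a profile $P$ and a rate

$$0<R<\min\{J(P,\Lambda),B_-(P,\Lambda)\}-\frac{\log|\mathcal X|}{K}.\tag{3}$$

Both $J$ and $B_-$ are lower semicontinuous in $P$, because limits of feasible joint laws and symmetrizers are feasible. We may therefore assume that each $P_k$ has full support and that their average is interior to $\Gamma$.

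We construct codes of length $n=K\ell$ that withstand budget $\Lambda+\eta$ for some $\eta>0$. Padding with fewer than $K$ letters then handles all large lengths at budget $\Lambda+\eta/2$.

Write $\hat I_k$ for empirical mutual information in chunk $k$. Put $\hat I_{\le j}=\frac1K\sum_{k\le j}\hat I_k$ and $\hat I=\hat I_{\le K}$. If the words $(x,x',s,y)$ have chunk types $\tau_k$, put

$$\hat D(x,x',s,y)=\frac1K\sum_kD\big(\tau_k\,\|\,(\tau_k)_{XX'S}\times W\big),$$

where $W$ acts on $(X,S)$. Define $\hat D(x,s,y)$ in the same way, omitting $x'$.

We use the following standard Chernoff bound.

**(T)** A sum of independent indicators with mean at most $\mu$ exceeds $\max\{n^2,6\mu\}$ with probability at most $2^{-n^2}$.

### 4.1 The code

Choose $\ell$-types converging to the $P_k$. For each chunk $k$, each of $\lceil2^{nR}\rceil$ messages $m$, and each seed $r\in[n^5]$, draw $x_k(m,r)$ independently and uniformly from the $k$th type class. The encoder sends $x_1(m,r_1)\cdots x_K(m,r_K)$ with independent uniform seeds. We regard codewords as labelled by their messages and seeds.

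For fixed $\eta>0$ and large $n$, some realization has the following properties.

**(P1)** For all words $x,s$, all $j$ and all $t\ge0$, at most $\max\{n^2,\mathrm{poly}(n)2^{n(R-t)}\}$ messages have a codeword $x'$ with $\hat I_{\le j}(x';x,s)\ge t$.

**(P2)** For all $k$ and $m\ne m'$, at most $n^2$ seeds $r$ are *bad*, meaning that $\hat I_k(x_k(m,r);x_k(m',r'))>\eta$ for some $r'$.

For (P1), fix $x,s,j,t$. By type counting, each message qualifies with probability at most $\mathrm{poly}(n)2^{-nt}$, independently of the other messages. Only polynomially many values of $t$ matter.

For (P2), condition on the words of $m'$. The seeds are then independently bad, each with probability at most $\mathrm{poly}(n)2^{-\ell\eta}$.

In both cases, apply (T) and a union bound over $2^{O(n)}$ choices.

### 4.2 The decoder

Let $\mathcal L(y)$ be the set of codewords $x$ with $\hat I(x;y)\ge R+\eta$. Say that $x$ *explains* $x'$ if there are a state word $s$ and $j\in\{0,\dots,K-1\}$ such that:

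- **(E1)** the type of $s$ has $g$-value at most $\Lambda+\eta$;
- **(E2)** $\hat D(x,x',s,y)\le\eta$;
- **(E3)** $\hat I_{\le j}(x';x,s)\le R+\eta$;
- **(E4)** $\hat I_k(x;x')\le\eta$ for all $k>j+1$.

The decoder outputs the message of a codeword in $\mathcal L(y)$ that explains all members of $\mathcal L(y)$ belonging to other messages.

**Lemma 6.** For some $\eta>0$ and all large $n$, the following hold for every $y$.

1. If $x$ is a codeword, $s$ satisfies (E1), and $\hat D(x,s,y)\le\eta$, then $x\in\mathcal L(y)$.
2. No two codewords explain each other.

*Proof.* Otherwise, take counterexamples with $\eta\to0$ and $n\to\infty$. Pass to a subsequence on which all chunk types converge. By lower semicontinuity of divergence, $Y$ has conditional law $W(\cdot|X,S)$ in each limit.

A failure of part 1 then gives $J(P,\Lambda)\le R$, contradicting (3).

For part 2, let $(s,j)$ witness that $x$ explains $x'$, and let $(s',j')$ witness the reverse. We may assume that $j,j'$ are constant and $j\le j'$. Let $\tau_k$ and $\tau'_k$ be the limiting chunk types of $(x,x',s,y)$ and $(x',x,s',y)$. Regard $\mu_k=(\tau_k+\tau'_k)/2$ as a law of $(X,X',S,Y)$.

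Under $\mu_k$ we have $X'-(X,S)-Y$, and $(X,X',Y)$ is symmetric in $X,X'$. By (E1) and convexity, the average state law has $g$-value at most $\Lambda$.

For $k>j+1$, (E4) gives $(X,X')\sim P_k\otimes P_k$. Since $P_k$ has full support, $\mu_k(s|x,x')$ is a symmetrizer. Thus the $(X,S)$-marginals of $\mu_1,\dots,\mu_{j+1}$ form an affordable plan.

The law of $X'$ is $P_k$ under both $\tau_k$ and $\tau'_k$. Mutual information is convex in the channel for a fixed input law. So (E3) for both witnesses, together with $j\le j'$, gives

$$\frac1K\sum_{k\le j}I_{\mu_k}(X';X,S)\le R.$$

Chunk $j+1$ adds at most $\log|\mathcal X|/K$. Hence $B_-\le R+\log|\mathcal X|/K$, contradicting (3). ∎

### 4.3 Error probability

Fix the message $m$ and condition on the jammer's private randomness. Let $x,s,y$ be the actual words.

*The channel noise.* Because the jammer does not see the outputs, $y$ has law $W^n(\cdot|x,s)$ given $(x,s)$. Thus $\hat D(x,s,y)\le\eta$ except with exponentially small probability. In that case $x\in\mathcal L(y)$ by Lemma 6.

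Next, fix chunk types of $(x,x',s,y)$ for which $\hat I(x';y)\ge R+\eta$ and $\hat D>\eta$. Put $t=\hat I(x';x,s)$. Then

$$\hat D\ge\hat I(x';y\,|\,x,s)\ge\hat I(x';y)-t\ge R+\eta-t,$$

so $\hat D\ge\eta+(R-t)^+$.

By (P1), at most $\mathrm{poly}(n)2^{n(R-t)^+}$ codewords $x'$ have the required joint types with $(x,s)$. For each, $y$ completes those types with probability at most $2^{-n\hat D}$. Summing over types shows that, except with probability $\mathrm{poly}(n)2^{-n\eta}$, (E2) holds for every $x'\in\mathcal L(y)$.

*The seeds.* Let $\mathcal M_j$ be the set of messages $m'\neq m$ having a codeword $x'$ with $\hat I_{\le j}(x';x,s)>R+\eta$. These sets increase with $j$, and $|\mathcal M_j|\le n^2$ by (P1).

By causality, $\mathcal M_{k-1}$ is determined by $r_1,\dots,r_{k-1}$. By (P2), the probability that some $r_k$ is bad for some $m'\in\mathcal M_{k-1}$ is at most $Kn^4/n^5=K/n$.

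*Conclusion.* Suppose none of these exceptional events occurs. Let $x'\in\mathcal L(y)$ belong to $m'\ne m$, and take the largest $j\le K-1$ satisfying (E3). If $k>j+1$, then $m'\in\mathcal M_{j+1}\subseteq\mathcal M_{k-1}$, so (E4) holds.

Thus $x$ explains every such $x'$. By Lemma 6, no such $x'$ explains $x$, so the decoder outputs $m$. All bounds are uniform in the message and the jammer. ∎

## 5. The upper bound in Theorem 1

We need a probabilistic form of the generalized Plotkin bound of [10]. We prove it by the conditioning argument of Montanari [11] and Raghavendra–Tan [12].

**Lemma 7.** For each finite alphabet $\mathcal A$ and $\delta>0$, there is $c>0$ with the following property. For every $\ell$, if $A,A'\in\mathcal A^\ell$ are independent and identically distributed random words, then their joint type is within $\delta$ of a CP law with probability at least $c$.

*Proof.* Draw independent uniform indices $i_1,i_2,\dots$. Let $h_r$ be the entropy of $A_{i_{r+1}}$ given the indices and $A_{i_1},\dots,A_{i_r}$. Then $h_r-h_{r+1}$ is the mutual information of $A_{i_{r+1}}$ and $A_{i_{r+2}}$ under the same conditioning.

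Fix an integer $T$. Telescoping over $r<T$ gives a set $G$ of fewer than $T$ indices with

$$\mathbb E_{i,i'}\,I(A_i;A_{i'}\mid A_G)\le\frac{\log|\mathcal A|}T.$$

By Markov's inequality, some value $a$ of $A_G$ has probability at least $|\mathcal A|^{-T}/2$ and conditional average information at most $2\log|\mathcal A|/T$.

Condition on $A_G=A'_G=a$. The two words remain independent and identically distributed. Write $p_i,p_{ii'}$ for their one- and two-coordinate marginals. Their expected joint type is $\mathbb E_i\,p_i\otimes p_i$, which is CP. Entry $(u,v)$ of the joint type has variance

$$\mathbb E_{i,i'}\big[p_{ii'}(u,u)p_{ii'}(v,v)-p_i(u)p_{i'}(u)p_i(v)p_{i'}(v)\big]\le2\,\mathbb E_{i,i'}\|p_{ii'}-p_i\otimes p_{i'}\|_1.$$

By Pinsker's inequality this is $O(\sqrt{\log|\mathcal A|/T})$. For large $T$, Chebyshev's inequality puts the joint type within $\delta$ of its mean with probability at least $1/2$. Take $c=|\mathcal A|^{-2T}/8$. ∎

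Fix $\Lambda'>\Lambda$ and $R>\overline C_K(\Lambda)$. Consider any codes of lengths $n=K\ell\to\infty$ with at least $2^{nR}$ messages. Let $M$ be the uniform message and $\mathbf X$ its codeword. We show that the error at budget $\Lambda'$ does not vanish.

It suffices to give an unconstrained attack that causes an error *and* is admissible with probability bounded away from zero. The jammer can follow such an attack until its next state would leave no admissible completion, and then switch to an admissible completion.

**Step 1: a profile.** The chunk types of $\mathbf X$ form a random element of the compact set of profiles. Pass to a subsequence converging in law, and choose $P$ in the support of the limit. Let $E$ be the event that every chunk type is within $\delta$ of the corresponding $P_k$. For each fixed $\delta>0$, $\liminf\Pr(E)>0$.

Since $R>\overline C_K(\Lambda)$, one of the following holds.

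- **(i)** There are a robust plan and auxiliaries $Z_k$, allowed in $\iota_+(\pi_k)$, with $\frac1K\sum_{k\le j}I(X_k;Z_k)<R$.
- **(ii)** There is an affordable plan with $j=K$ and $\frac1K\sum_kI(X_k;Y_k)<R$. In this case put $Z_k=Y_k$.

To a letter outside the support of $P_k$, assign a fixed state. In case (i), also assign it its own new value of $Z_k$. Let $V_k$ be the resulting channel from $X_k$ to $Z_k$. Let $\mathbf Z$ be obtained by passing the first $j$ chunks of $\mathbf X$ through these memoryless channels.

**Step 2: $\mathbf Z$ does not identify the message.** Choose $\gamma>0$ and full-support laws $\nu_k$, close to the laws of $Z_k$, such that

$$\frac1K\sum_{k\le j}\sum_xP_k(x)D(V_k(\cdot|x)\|\nu_k)<R-3\gamma.$$

Let $V$ and $\nu$ denote the corresponding products. For small $\delta$ and every codeword $x$ allowed by $E$, the variable $\log[V(\mathbf Z|x)/\nu(\mathbf Z)]$ has mean at most $n(R-2\gamma)$ and variance $O(n)$, given $\mathbf X=x$.

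Also $\Pr(M=m\mid E)\le2^{-nR}/\Pr(E)$. Splitting according to whether the likelihood ratio exceeds $2^{n(R-\gamma)}$ shows that any randomized guess $\tilde M$ based on $\mathbf Z$ satisfies

$$\Pr(\tilde M=M\mid E)\le o(1)+\frac{2^{-n\gamma}}{\Pr(E)}\sum_{m,z}\nu(z)\Pr(\tilde M=m\mid z)=o(1).\tag{4}$$

In case (ii), the jammer draws states independently from $\pi_k(s|x)$. For small $\delta$, the state word is admissible with probability $1-o(1)$ given $E$. The decoder fails by (4). From now on assume (i).

**Step 3: a decoy.** Work conditionally on $E$. Let $(M',\mathbf X')$ be a conditionally independent copy of $(M,\mathbf X)$ given $\mathbf Z$.

Choose $\rho>0$ so that $g$ changes by less than $\Lambda'-\Lambda$ over distance $3\rho$. Let $\mathcal Q$ be the compact set of CP tuples $(Q_k)_{k>j}$ with marginals $P_k$. Fix a finite $\rho$-net of $\mathcal Q$, using the maximum distance over chunks.

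By compactness, we can take $\delta<\rho$ so small that the following holds. Any tuple within $\delta$ of a CP tuple, with marginals within $\delta$ of the $P_k$, is within $\rho$ of $\mathcal Q$.

Stack the last $K-j$ chunks into a word over $\mathcal X^{K-j}$, and apply Lemma 7 given $\mathbf Z$. A CP law projects to a CP law in each chunk. By (4), $M'=M$ has probability $o(1)$. Hence there is a net point $Q$, depending only on the code, such that

$$\mathcal G=\{M\ne M',\text{ and the joint type of }(\mathbf X,\mathbf X')\text{ in chunk }k\text{ is within }2\rho\text{ of }Q_k\text{ for all }k>j\}$$

has probability at least $c'>0$ for all large $n$. By robustness, choose symmetrizers $U_k$ satisfying (1) for this $Q$.

**Step 4: the attack.** In the first $j$ chunks, the jammer draws $(Z_t,S_t)$ given $X_t$ from the chosen joint laws. He then samples $(M',\mathbf X')$ from the posterior given $\mathbf Z$ and $E$, acting arbitrarily if it is undefined. In chunk $k>j$, he draws $S_t$ from $U_k(\cdot|X_t,X'_t)$. This attack is causal and uses no outputs.

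By the law of large numbers, $\mathcal G$ occurs with a state type farther than $3\rho$ from the law in (1) only with probability $o(1)$. Thus $\Pr(\mathcal G,\text{inadmissible}\mid E)=o(1)$.

Given $(M,\mathbf X,M',\mathbf X',\mathbf Z)$, the outputs are independent. In the prefix, the law of $Y_t$ depends only on $Z_t$, by the two Markov conditions in $\iota_+$. In the suffix, it is symmetric in $X_t,X'_t$.

So exchanging $(M,\mathbf X)$ with $(M',\mathbf X')$ preserves their joint law with the decoder's output $\hat M$. It also preserves $\mathcal G$, because each $Q_k$ is symmetric. On $\mathcal G$, $\hat M$ differs from at least one of $M,M'$. Therefore

$$\Pr(\hat M\ne M,\text{ admissible})\ge\Pr(E)\,\big(c'/2-o(1)\big).$$

This completes the proof of Theorem 1. ∎

## 6. Proofs of Theorem 2 and Corollary 3

Lemma 5 and regularity give $\underline C_K=\overline C_K=F_K$. The estimate in Theorem 2 now follows from Theorem 1.

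### The regularity conditions

Let $Q$ be CP with marginals $p$, and let $U$ be a symmetrizer. It suffices to find a symmetrizer $U'$ such that replacing $(p\otimes p)U$ by $QU'$ cannot increase the left side of (1).

**(a)** Jensen's inequality gives $\beta:=p(0)p(1)-Q(0,1)\ge0$. Also $Q(x,x)=p(x)^2+\beta$. Keep $U'=U$ off the diagonal, and set

$$Q(x,x)U'(\cdot|x,x)=p(x)^2U(\cdot|x,x)+\beta\,U(\cdot|x,1-x).$$

Symmetrization places no condition on the diagonal, and $QU'=(p\otimes p)U$.

**(b)** The symmetrizer constraints separate over unordered pairs $\{x,x'\}$. So a single $U'$ minimizes $g(QU')$ for all symmetric $Q$ simultaneously. Writing $Q$ as a mixture of products and using concavity gives $g(QU')\le g((p\otimes p)U)$.

**(c)** For $x\ne x'$, row-independence forces $U$ to produce the same law of $f(X,S)$ from $(x,x')$ and $(x',x)$. If that law erases with probability $e$, the two error probabilities sum to at least $1-e$.

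Let $d=(p\otimes p)(X\ne X')$, and let $\bar e$ be the average of $e$ given $X\ne X'$. Then $(p\otimes p)U$ has erasure fraction at least $d\bar e$ and error fraction at least $d(1-\bar e)/2$.

Let $U'$ do nothing when $x=x'$. Otherwise, let it erase with probability $\bar e$, and produce each of $x,x'$ with probability $(1-\bar e)/2$. Jensen's inequality gives $Q(X\ne X')\le d$, so neither fraction increases.

### At most one exception for linear costs

Put $F(\Lambda)=C(\Lambda+)$. This function is right-continuous, and $F(\Lambda)\le C(\Lambda)\le F(\Lambda-)$. We show that $F$ is left-continuous at every $\Lambda>g_{\min}$ with $F(\Lambda)>0$. The only possible exception is then the smallest zero of $F$.

Choose $\Lambda_2>\Lambda$ with $F(\Lambda_2)>0$. For small rational $\theta>0$, put

$$\Lambda_1=\frac{\Lambda-\theta\Lambda_2}{1-\theta},\qquad \Lambda_3=\frac{\Lambda-\theta g_{\min}}{1-\theta}.$$

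Follow any profile $P^1$ of length $(1-\theta)K$ by a profile $P^2$ of length $\theta K$ with $B_-(P^2,\Lambda_2)>0$. Pushing throughout $P^2$ costs more than $\Lambda_2$ per letter.

Hence an affordable plan with $j\le(1-\theta)K$ restricts to a plan for $P^1$ that is affordable at budget $\Lambda_1$. Every other affordable plan babbles throughout $P^1$, at cost at most $\Lambda_3$ per letter. Its objective in either $J$ or $B_-$ is therefore at least $(1-\theta)J(P^1,\Lambda_3)$.

The function $J(P^1,\cdot)$ is convex, with values in $[0,\log|\mathcal X|]$. So $J(P^1,\Lambda_3)\ge J(P^1,\Lambda_1)-O(\theta)$, uniformly in $P^1$ and $K$. It follows that

$$F_K(\Lambda)\ge(1-\theta)F_{(1-\theta)K}(\Lambda_1)-O(\theta).$$

Let $K\to\infty$ and then $\theta\to0$ to obtain $F(\Lambda)\ge F(\Lambda-)$. ∎

### Proof of Corollary 3

Both channels are row-independent, and they are regular by (a). The cheapest push costs $2\kappa P_k(0)P_k(1)\le\kappa/2$, where $\kappa=1$ for erasures and $\kappa=1/2$ for flips. Equality holds for uniform inputs.

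For the uniform profile, average a babbling strategy over its chunks and over the exchange $0\leftrightarrow1$. This preserves cost and, by convexity, does not increase information. So identically distributed states independent of the input are optimal.

Against any other profile, these same plans remain affordable and give no more information. Hence the uniform profile is optimal.

For this profile, $J$ is the second term of each claimed formula. Also

$$B_-\longrightarrow\min\{\alpha\,\phi(e):\ \alpha,e\in[0,1],\ \alpha e+\kappa(1-\alpha)/2\le p\},$$

where $\phi(e)=1-e$ for erasures and $\phi(e)=1-h(e)$ for flips. These minima equal $(1-2p)^+$ and $C_{\rm flip}(p)$. The formulas are continuous in $p$, so there are no exceptional budgets. ∎

## 7. Proof of Theorem 4

Let $D=2^{100}$. The input alphabet is the disjoint union of

$$\mathcal X_a=[D]^2,\qquad\mathcal X_b=[D]\times\{0,1\},\qquad\mathcal X_c=[D]^2.$$

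States and outputs are subsets of $\mathcal X$. The output is $s$ if $x\in s$, and $\{x\}$ otherwise. The states and their costs are as follows.

| State | Cost |
|---|---|
| the set $\mathcal X_a$ (an erasure) | 3 |
| a pair $\{(u,0),(u,1)\}\subset\mathcal X_b$ | 2 |
| a pair inside $\mathcal X_a$, or inside $\mathcal X_c$ | 1 |
| any other pair, or $\varnothing$ | 0 |

Let $g$ be the average cost, and let $\Gamma=\{p:p(\mathcal X_a)\le0.2,\ p(\mathcal X_c)\le0.3\}$.

The channel is finite and deterministic, $\Gamma$ is convex, and there is a single linear cost. The state $\varnothing$ is free and noiseless. These are all the hypotheses of [1].

### 7.1 Formula (2) is at most 73

It suffices to take $\Lambda=0.6$. Fix any profile. Let $a_k,b_k,c_k$ be the masses that $P_k$ gives to the three classes, and put

$$w_k=\max_uP_k(\{(u,0),(u,1)\})\le b_k,$$

with the pairs taken in $\mathcal X_b$. Let $a,b,c,w$ denote averages over $k$.

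Partition $\mathcal X$ into $\mathcal X_a$, $\mathcal X_c$, the maximizing pair, and the rest of $\mathcal X_b$. This gives

$$H(P_k)\le3+100(2a_k+2c_k+b_k-w_k).$$

*First attack.* Erase every letter of $\mathcal X_a$ and otherwise use $\varnothing$. This costs $3a\le0.6$. The same entropy estimate, applied to the output, gives

$$J\le3+100(2c+b-w).\tag{5}$$

*Second attack.* Use $\varnothing$ in the prefix. In the suffix, use the symmetrizer that chooses $\{x,x'\}$ when $x\ne x'$, and $\varnothing$ otherwise. Its cost in chunk $k$ is at most

$$a_k^2+c_k^2+4\sum_uP_k(u,0)P_k(u,1)\le a_k+c_k+w_k\le1.$$

Take the smallest $j$ with $\frac1K\sum_{k>j}(a_k+c_k+w_k)\le0.6$. If $j=0$, then $B_0=0$ and we are done. Otherwise $\frac1K\sum_{k>j}(a_k+c_k)\ge0.6-1/K-w$. Summing the prefix entropies gives

$$B_0\le3+100(2a+2c+b+w-1.2+2/K).\tag{6}$$

Average (5) and (6), and use $a+b+c=1$:

$$\min\{J,B_0\}\le3+100(0.4+c+1/K)\le73+100/K.$$

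### 7.2 Rate 75 is achievable

It suffices to take $\Lambda=0.605$. Let $n=100\ell$, so the budget is $60.5\ell$ and there are $2^{75n}=D^{75\ell}$ messages. Other lengths are handled by padding with letters of $\mathcal X_b$. This changes the budget and the logarithm of the message count by $O(1)$, which does not affect the argument.

A codeword has 33 chunks, grouped into four parts.

| Part | Chunks | Letters |
|---|---|---|
| I | one, of length $20\ell$ | uniform $(u_t,v_t)\in\mathcal X_a$ |
| II | thirty, each of length $\ell$ | uniform in $\mathcal X_c$ |
| III | one, of length $20\ell$ | $(u_t,\text{uniform bit})\in\mathcal X_b$, **repeating $u_t$ from part I** |
| IV | one, of length $30\ell$ | $(1,\text{uniform bit})\in\mathcal X_b$ |

The uniform entries are drawn independently for every message, chunk and seed in $[n^5]$. The encoder picks an independent seed for each chunk. Every codeword has its type in $\Gamma$.

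A codeword $x'$ is *consistent* with $y$ if $x'_t\in y_t$ for all $t$. The transmitted word is always consistent. The decoder outputs the message of a consistent codeword.

**Small lists.** Fix an output prefix with $e\ell$ erasures in part I, where $0\le e\le20$. A random codeword is consistent with this prefix with probability at most $2^{50\ell}D^{-\lambda\ell}$, where

$$\lambda=\begin{cases}40-2e+2i&\text{after }i\text{ chunks of part II},\\100-e&\text{after part III}.\end{cases}\tag{7}$$

Indeed, each unerased position of part I and each position of part II contributes a factor at most $2/D^2$. Each erased position of part I contributes a factor at most $2/D$ once its copy in part III is received.

Since $2^{50\ell}=D^{\ell/2}$, the expected number of consistent messages tends to zero when $\lambda\ge76$. By (T) and a union bound, with probability tending to one the code satisfies:

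**(Q1)** Every output prefix with $\lambda\ge76$ is consistent with at most $n^2$ messages.

**Distances.** Put $\theta=1-D^{-2}$ in part II, and $\theta=1/2$ in parts III and IV. Fix a chunk in these parts, a set $T$ of its positions, and messages $m\ne m'$.

Call a seed $r$ *bad* if, for some $r'$, the freshly drawn entries of $(m,r)$ and $(m',r')$ differ in fewer than $\theta|T|-n^{2/3}$ positions of $T$. Given the entries for $m'$, the seeds are independently bad. By Hoeffding's inequality, each is bad with probability at most $n^5\exp(-2n^{1/3})$. So (T) and a union bound also give:

**(Q2)** For every such chunk, every $T$, and all $m\ne m'$, at most $n^2$ seeds are bad.

Fix a code satisfying (Q1) and (Q2).

**Correctness.** Fix the message $m$ and the jammer's randomness. Suppose part I has $e\ell$ erasures and $d\ell$ outputs that are pairs inside $\mathcal X_a$. Call the remaining $(20-e-d)\ell$ positions *clean*. At a clean position, every consistent codeword agrees with the transmitted one.

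In part III, let $T$ be the copies of the clean positions. In the chunks of parts II and IV, let $T$ be the whole chunk.

Before a chunk starts, both $T$ and the list of consistent messages are determined, while its seed is still uniform. Hence, except with probability $32n^4/n^5$, the following holds. Whenever a chunk starts with at most $n^2$ consistent messages, its seed is not bad for any wrong message among them.

Assume this holds, and suppose a codeword $x'$ of a wrong message is consistent with all of $y$. Wherever $x'_t\ne x_t$, the state must contain both letters. We bound the resulting cost from below.

- Part I costs at least $(3e+d)\ell$.
- After part III, $\lambda\ge80$, so (Q1) applies. Part IV therefore has at least $15\ell-o(n)$ differing bits and costs at least $30\ell-o(n)$. The budget now forces $e<11$.
- Put $i=\lceil18+e\rceil\le29$. By (7) and (Q1), the list has size at most $n^2$ after $i$ chunks of part II, and it can only shrink afterwards. Since $30-i>11-e$, the rest of part II costs at least $(11-e-30D^{-2})\ell-o(n)$.
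- On $T$ in part III, both words have the same $u_t$. Their bits differ in at least $|T|/2-o(n)$ positions, each costing 2. So part III costs at least $(20-e-d)\ell-o(n)$.

The total is at least

$$(61+e-30D^{-2})\ell-o(n)>60.5\ell,$$

a contradiction. The error probability is therefore at most $32/n$. ∎

**Where the earlier converse fails.** The proof in [1] decomposes the joint type of two codeword suffixes into product laws. It then treats this decomposition as time sharing fixed before the jammer chooses his attack. But the relevant decomposition can depend on the attack.

In the code above, if $u_t$ was received cleanly, its copy acts as known time sharing and makes pushing expensive. If $u_t$ was erased, its copy carries information. No fixed profile obtains both benefits.

## 8. What remains open

Theorem 1 applies to every finite channel, but its bounds are proved to match only under the hypotheses of Theorem 2. The exact capacity remains open in general for irregular channels, including deterministic ones, and for channels whose distinct rows are linearly dependent. We also do not determine the value of $C$ at a jump.
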